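\documentclass[10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\var}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Ah}{\widehat{\mathrm{A}}_g}
\newcommand{\wtr}{\widetilde{\mathrm{Tr}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
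\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The embedding formula for eta forms by excision]
{The embedding formula for equivariant eta forms by excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu extended the Bismut--Zhang embedding formula for eta invariants to
equivariant families, with a higher spectral flow in place of the integer
ambiguity. We give a short proof of this theorem in full generality.
Deformation and cut-and-paste reduce it to a sphere bundle. There the two
eta forms differ by a heat coefficient, which tends to zero by parity when
the sphere shrinks. The argument needs no heat kernel estimate that is
uniform in a localization parameter or in an adiabatic parameter.
\end{abstract}
\maketitle

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

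Consider an embedding $Y\to X$ of closed spin manifolds of odd dimension.
Bismut and Zhang \cite{BZ93} showed that the reduced eta invariant of a
bundle on $Y$ and that of its direct image on $X$ differ, modulo $\Z$, by
the integral of a Chern--Simons current. Liu \cite{Liu19} identified the
missing integer as a spectral flow and proved the resulting formula for
equivariant families. These formulas are basic analytic inputs in
differential $K$-theory and in the localization of eta invariants and eta
forms \cite{FL10,LM20,LM26}. The purpose of this paper is to give a simpler
proof of Liu's theorem.

Let $W\subset V$ be fibre bundles over $B$ with closed oriented fibres
$Y\subset X$ of even codimension. The dimension of $X$ may have either
parity. A compact Lie group $G$ acts on all the data, trivially on $B$, and
we fix $g\in G$. Let $\mF_Y$ and $\mF_X$ be equivariant geometric families
on $W$ and $V$. Suppose that an endomorphism $\mV$ exhibits $\mF_X$ as a
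direct image of $\mF_Y$ under a totally geodesic embedding. The precise
conditions are (A1) and (A2) in Section \ref{s21}.

\begin{thm}[{\cite[Theorem 0.1]{Liu19}}]\label{main}
Assume \textup{(A1)} and \textup{(A2)}. Let $\mA_Y$ and $\mA_X$ be
perturbation operators for $\mF_Y$ and $\mF_X$, and let $K\subset B$ be a
compact submanifold. There is $T_0>2$ such that for all $T\geq T_0$ the
following identity holds on $K$ modulo exact forms:
\begin{multline}\label{e01}
\tilde\eta_g(\mF_X,\mA_X)=\tilde\eta_g(\mF_Y,\mA_Y)
+\int_{X^g}\Ah(TX,\nabla^{TX})\,\gamma_g^X(\mF_Y,\mF_X)\\
+\ch_g\big(\mathrm{sf}_G\{D(\mF_X)+\mA_X,\,D(\mF_X)+T\mV+\mA_{T,Y}\}\big).
\end{multline}
\end{thm}

Here $\gamma_g^X$ is the Bismut--Zhang current (Section \ref{s23}), the
operator $\mA_{T,Y}$ is $\mA_Y$ transplanted to $X$ by a Gaussian (Section
\ref{s24}), and $\mathrm{sf}_G$ is the equivariant higher spectral flow.

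The proof in \cite{Liu19} first treats the case where $B$ is a point. It
follows the heat kernel of $u^2(D(\mF_X)+T\mV)^2$ through several joint
regimes of $u$ and $T$, by the methods of \cite{BL91,BZ93,B95}. It then
passes to families by means of the adiabatic limit theorems of
\cite{Liu17,Liu21}. For a single manifold, without group action and modulo
$\Z$, Zhang \cite{Z05} and Feng, Xu and Zhang \cite{FXZ09} found a more
geometric proof. Theirs rests on the Freed--Melrose mod $k$ index theorem
and on the fact that a multiple of $Y$ bounds. Liu asked whether Theorem
\ref{main} can be proved along such lines.

Our proof is also geometric, but it does not use bordism. The parameter $T$
serves only to make certain operators invertible, and for this an elementary
$L^2$ estimate suffices. We study the difference $\Delta$ of the two sides
of \eqref{e01} in three steps.
\begin{enumerate}
\item A deformation and a unitary cut-and-paste show that $\Delta$ does not
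change if $V$ is replaced by a sphere bundle over $W$, whose fibres may have
any size $\var$.
\item On the sphere bundle, remove one curvature term of order zero from the
Bismut superconnection. The eta integrand then equals that of $\mF_Y$
exactly.
\item Restoring this term contributes one heat coefficient. This coefficient
and the current term are local, and by parity both tend to $0$ with $\var$.
Hence $\Delta=0$.
\end{enumerate}

From the literature we take the local families index theorem, the Bismut
superconnection formulas and the small-time heat expansion. We also quote
the relation between a change of perturbation operator and spectral flow
(Theorem \ref{anomaly}). For even fibres its published proof uses a special
case of functoriality. It does not involve an embedding, and we use it only
to rewrite Theorem \ref{main2} in the form \eqref{e01}. Every statement
about the embedding is proved here, including the existence of the current
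and the invertibility of $D(\mF_X)+T\mV+\mA_{T,Y}$.

Several ideas are borrowed. Deforming to a normal form near $Y$ is the first
step of \cite[\S3.1]{FXZ09}, and the case $Y=\emptyset$ goes back to
\cite[Theorem 2.28]{BC89}. The cut-and-paste unitary is the device of Bunke
\cite{Bu95}. The cancellation in step (2) comes from the multiplicativity
argument of Atiyah and Singer \cite{AS68}, which Higson and Roe \cite{HR10}
applied to relative eta invariants. Step (3) uses Getzler's rescaling
\cite{G86} in the base directions, as in \cite{BC89}, but only on heat
coefficients. The parity behind it is the known reason why eta forms of
associated bundles with even fibres vanish; see for instance
\cite[Appendix D.3]{LS26}. Lemmas \ref{current} and \ref{conc} are weak
forms of results in \cite{B90,BZ93,B95} and in \cite{W82},
\cite[\S\S8--9]{BL91}, respectively.

Section 1 collects general facts on eta forms. Section 2 describes the
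embedding, the sphere bundle, the current and the operator $\mA_{T,Y}$.
Section 3 carries out the three steps.

We sum over repeated indices, and brackets of operators are
supercommutators. Fibre integration satisfies
$\int_X\pi^*\alpha\wedge\omega=\alpha\wedge\int_X\omega$. All choices are
made $G$-invariantly. After restriction to $K$, we assume that $B$ is
compact. We write $\equiv$ for equality modulo exact forms on $B$. By de
Rham's theorem this means equality of the integrals over all smooth cycles,
so $\equiv$ passes to uniform limits.

\section{Equivariant eta forms}\label{s1}

No embedding appears in this section. Section \ref{s11} recalls the Bismut
superconnection, Section \ref{s12} recalls eta forms, and Section \ref{s13}
records two elementary identities.

\subsection{Bismut superconnection}\label{s11}

Let $\mF=(W,\mE,T^HW,g^{TY},h^{\mE},\nabla^{\mE})$ be an equivariant
geometric family over $B$. Thus $T^HW$ is a horizontal bundle, $g^{TY}$ is a
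metric on the fibres, and $\mE$ is a graded Hermitian $C(TY)$-module with a
Clifford connection. We denote the induced connection on $TY$ by
$\nabla^{TY}$ and the fibrewise Dirac operator by $D=D(\mF)$.

Locally $\mE=\mS(TY)\hot\xi$ for a graded bundle $\xi$. The grading $\kappa$
of $\xi$ is globally defined on $\mE$; it is called $\tau^{\mE/\mS}$ in
\cite{Liu19}. A \emph{potential} is a self-adjoint endomorphism of $\mE$
which comes locally from an odd endomorphism of $\xi$. By the sign rule, it
anticommutes with $\kappa$ and with each $c(U)$, $U\in TY$.

If $n=\dim Y$ is even, let $\wtr$ be the supertrace. If $n$ is odd, the sign
rule gives $D=D^{\xi_+}\oplus(-D^{\xi_-})$; see \cite[\S\S1.2--1.3]{LM26}.
In that case we follow \cite{Q85}: each $c(U)$, each potential and each
perturbation is tacitly multiplied by an odd variable $\sigma$ with
$\sigma^2=1$, and $\wtr$ is the trace of the coefficient of $\sigma$. In
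both cases $\wtr$ vanishes on supercommutators. In particular, it vanishes
on any even operator that commutes with an invertible odd operator.

Let $(e_i)$ be an orthonormal frame of $TY$. Let $(f_p)$ be a frame of $TB$,
lifted to $T^HW$, with dual frame $(f^p)$. Let $\Theta_{W/B}(f_p,f_q)$ be
the vertical part of $-[f_p,f_q]$. The Bismut superconnection \cite{B86} and
its rescaling are
\begin{equation}\label{e11}
\bB=D+\nabla^{\mathrm{unit}}-\tfrac18f^pf^q\,c(\Theta_{W/B}(f_p,f_q)),
\qquad \bB_u=u\,\delta_u\bB\,\delta_u^{-1}.
\end{equation}
Here $\nabla^{\mathrm{unit}}$ is $f^p\nabla^{\mE}_{f_p}$ plus the mean
curvature term that makes it unitary, and $\delta_u$ multiplies $j$-forms on
$B$ by $u^{-j}$.

Filter the algebra $\mC=\Lambda(T^*B)\hot C(TY)$ by giving degree one to
$f^p$ and $c(e_i)$. Write $m^\alpha$ for these generators and $f_\alpha$ for
the corresponding frame $(f_p,e_i)$ of $TW$. Let $m:\Lambda(T^*W)\to\mC$ be
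the quantization map. By \cite[\S\S10.2--10.3]{BGV}, there are a connection
$\nabla'$ on $\Lambda(T^*B)\hot\mE$ and a torsion-free connection
$\nabla^W$ on $W$ such that
\begin{gather}
\bB=m^\alpha\nabla'_{f_\alpha},\qquad
[\nabla'_U,m(\omega)]=m(\nabla^W_U\omega),\label{e12}\\
\bB^2=-\nabla'_{e_i}\nabla'_{e_i}+\nabla'_{\nabla^{TY}_{e_i}e_i}
+\tfrac14\mathrm{scal}_Y+m(R^{\xi}).\label{e13}
\end{gather}
The connection $\nabla'$ differs from the tensor product connection by a
one-form with values in $m(\Lambda^2T^*W)$.

We also need the standard heat expansion \cite[Theorems 2.30 and 6.11]{BGV}.
Let $L$ be a generalized Laplacian on a closed manifold and let $q$ be a
bundle endomorphism, both $g$-invariant. Off the diagonal, the kernel of
$e^{-tL}$ and its derivatives are $O(t^\infty)$ as $t\to0$. Moreover,
\begin{equation}\label{e14}
\Tr[g\,q\,e^{-tL}]\sim\sum_j t^{j/2}\int_{\mathrm{Fix}(g)}\tr[g\,a_j(L,q)].
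\end{equation}
The densities $a_j$ are obtained by integrating the formal heat kernel over
the normal geodesic discs of $\mathrm{Fix}(g)$, so they do not depend on
coordinates. In a trivialization in which $g$ acts by a constant matrix,
$a_j$ is a noncommutative polynomial in the jets of $q$ and of the
coefficients of $L$, linear in $q$. Its scalar coefficients depend smoothly
on the jets of the metric and of $g$.

\subsection{Equivariant eta forms}\label{s12}

A \emph{perturbation operator} is a smooth family $\mA$ of invariant, odd,
self-adjoint operators on the fibres, bounded on every Sobolev space, such
that $D+\mA$ is invertible. This class contains the pseudodifferential
perturbations of \cite{Liu19}. The curvature of $\bB+\mA$ differs from $D^2$
by operators that lose at most one derivative, so its heat operator is given
by the usual Volterra series.

Let $\psi$ multiply $2j$-forms by $(2\pi\sqrt{-1})^{-j}$ and $(2j+1)$-forms
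by $\pi^{-1/2}(2\pi\sqrt{-1})^{-j}$. For a path of superconnections
$(\bA_u)_{u>0}$, let $du\wedge\beta(\bA_u)$ be the part containing $du$ of
\[
\psi\,\wtr\big[g\exp\big(-(\bA_u+du\wedge\partial_u)^2\big)\big].
\]
Fix a smooth function $\chi$ with $\chi(u)=0$ for $u\leq1$ and $\chi(u)=1$
for $u\geq2$. The eta form is
\begin{equation}\label{e15}
\tilde\eta_g(\mF,\mA)=-\int_0^\infty\beta\big(\bB_u+u\chi(u)\mA\big)\,du .
\end{equation}
The perturbation is absent for small $u$, and invertibility gives
exponential decay for large $u$. The equivariant local families index
theorem \cite{B86}, \cite[Theorem 2.2]{Liu17} therefore takes the following
form.

\begin{thm}\label{local}
The integral \eqref{e15} converges in $C^\infty(B)$, and
\[
d\tilde\eta_g(\mF,\mA)=\int_{Y^g}\Ah(TY,\nabla^{TY})\,
\ch_g(\mE/\mS,\nabla^{\mE}).
\]
\end{thm}

Locally, and up to a constant factor, $\ch_g(\mE/\mS,\nabla^{\mE})$ is the
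equivariant Chern character form of $\xi$. Such integrands are read as
densities along $Y^g$ \cite[Theorem 6.16]{BGV}, so orientations of fixed
point sets play no role.

The next result is due to Melrose--Piazza \cite{MP97} and Dai--Zhang
\cite{DZ98}, and to Liu \cite{Liu21} in the equivariant case. The arguments
of $\mathrm{sf}_G$ are ordered as in \cite{Liu19}.

\begin{thm}\label{anomaly}
If $\mA$ and $\mA'$ are perturbation operators for the same family $\mF$,
then
\[
\tilde\eta_g(\mF,\mA')-\tilde\eta_g(\mF,\mA)\equiv
\ch_g\big(\mathrm{sf}_G\{D+\mA',D+\mA\}\big).
\]
\end{thm}

The references treat pseudodifferential perturbations, and this case implies
ours. Indeed, the smoothing operators $e^{-\delta D^2}\mA e^{-\delta D^2}$
converge to $\mA$ in norm from $H^1$ to $L^2$ as $\delta\to0$. For small
$\delta$ they are joined to $\mA$ by a segment of perturbation operators.
Along it the spectral flow is constant, and so is the class of
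$\tilde\eta_g$, by Lemma \ref{variation} below. For odd fibres, a smoothing
perturbation that mixes $\xi_+$ and $\xi_-$ is covered by placing these
bundles on two oppositely oriented copies of $W$.

\subsection{Variation and cancellation}\label{s13}

\begin{lemma}\label{variation}
Let $\bA_{s,u}$, $s\in[0,1]$, $u>0$, be a smooth family of invariant
superconnections which differ from $\bB_u$ by form-valued operators bounded
on every Sobolev space. Suppose that
$\bA_{s,u}=u\delta_u\bA_s\delta_u^{-1}$ for $u\geq2$, where the degree zero
part of $\bA_s$ is self-adjoint and invertible. Then for every $a>0$,
\begin{equation}\label{e16}
-\int_a^\infty\big(\beta(\bA_{1,u})-\beta(\bA_{0,u})\big)\,du
\equiv\psi'\int_0^1\wtr\big[g\,\partial_s\bA_{s,a}\exp(-\bA_{s,a}^2)\big]\,ds,
\end{equation}
where $\psi'$ multiplies forms of each degree by a constant.
\end{lemma}

\begin{proof}
The form
$\psi\,\wtr[g\exp(-(\bA_{s,u}+du\wedge\partial_u+ds\wedge\partial_s)^2)]$ is
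closed. Write its part of degree one in $(du,ds)$ as
$du\wedge\beta^u+ds\wedge\beta^s$. Then
$\partial_s\beta^u\equiv\partial_u\beta^s$. Integrate over
$[0,1]\times[a,\infty)$, using the exponential decay as $u\to\infty$. The
left side of \eqref{e16} becomes $\int_0^1\beta^s(s,a)\,ds$, which is the
right side by Duhamel's formula.
\end{proof}

\begin{lemma}\label{cancel}
Let $\bA_u=\bA'_u+Q_u$, where $Q_u$ is an odd fibrewise operator with
$[\bA'_u,Q_u]=0$. Suppose that an even involution commutes with $g$ and all
$\bA'_u$ and anticommutes with all $Q_u$. Then
\[
\wtr\big[g\,e^{-(\bA_u+du\wedge\partial_u)^2}\big]
=\wtr\big[g\,e^{-(\bA'_u+du\wedge\partial_u)^2-Q_u^2}\big].
\]
\end{lemma}

\begin{proof}
The two exponents differ by $du\wedge\partial_uQ_u$. Since $du\wedge du=0$,
the difference of the traces is linear in this term. Conjugation by the
involution changes the sign of this term and fixes the others.
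\end{proof}

\section{Embedding of equivariant eta forms}\label{s2}

Section \ref{s21} states the assumptions, and Section \ref{s22} builds the
example to which the theorem will be reduced. Section \ref{s23} constructs
the current. Section \ref{s24} constructs $\mA_{T,Y}$ and restates the
theorem.

\subsection{Embedding of geometric families}\label{s21}

Let $\mE_Y$ and $\mE_X$ be the Clifford modules of $\mF_Y$ and $\mF_X$. As
in \cite{Liu19}, the metric $g^{TY}$ is induced by $g^{TX}$, and $\kappa=1$
on $\mE_Y$. Let $N$ be the normal bundle of $Y$ in $X$, and let $k$ be its
rank, which is even. For $Z\in N$ put
\[
c(Z)=Z^*\!\wedge{}-\iota_Z,\qquad \hat c(Z)=Z^*\!\wedge{}+\iota_Z
\qquad\text{on }\Lambda(N^*_\C).
\]
With its even/odd grading, $\Lambda(N^*_\C)$ is the graded Clifford module
$\mS_N\hot\mS_N^*$. We normalize this isomorphism so that $\hat c(Z)$ is the
odd endomorphism of $\mS_N^*$ written $\sqrt{-1}\,\tilde c(Z)$ in
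\cite{Liu19}. Let $\mV$ be a potential on $\mE_X$. The assumptions of
\cite{Liu19} are the following.

\begin{itemize}
\item[(A1)] $T^HV|_W=T^HW$ and $\nabla^{TX}|_W=\nabla^{TY}\oplus\nabla^N$.
\item[(A2)] $\mV$ is invertible on $V\setminus W$. Over $W$, its kernel with
the projected connection is identified with $\Lambda(N^*_\C)\hot\mE_Y$, as
an equivariant graded Hermitian $C(TX)$-module with connection. The
derivative of $\mV$ in a direction $Z\in N$, compressed to the kernel, is
$\hat c(Z)$.
\end{itemize}

In \cite{Liu19} the bundle $N$ also has an equivariant Spin$^c$ structure,
which we shall not need. We allow $V$ to be disconnected and $W$ to be
empty. If $k$ varies between components of $W$, the constructions below are
made for each value of $k$.

Let $r$ be the fibrewise distance to $W$, truncated at $1$. The fibrewise
exponential map identifies a tube around $W$ with a disc bundle in $N$, on
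which $r=|Z|$. On a small tube we have
\begin{equation}\label{e21}
\mE_X=\mE^0\oplus\mE^1,\qquad\mV=\mV^0\oplus\mV^1,\qquad
\nabla^{\mE_X}=\nabla^0\oplus\nabla^1+\Xi .
\end{equation}
Here $\mE^0$ is the spectral subbundle of $\mV^2$ that extends $\ker\mV$,
the potential $\mV^1$ is invertible, and $\Xi$ is off-diagonal. Both
summands are graded Clifford submodules. Radial parallel transport for
$\nabla^0$ identifies $\mE^0$ with the pull-back of
$\Lambda(N^*_\C)\hot\mE_Y$, and then
\begin{equation}\label{e22}
\mV^0=\hat c(Z)+\mV_2,\qquad\mV_2=O(r^2).
\end{equation}
The potential $\mV_2$ anticommutes with $\kappa$ and commutes with the
chirality operator of $N$. The product of these two involutions is the
parity of $\Lambda(N^*_\C)$, so $\mV_2$ reverses that parity.

\subsection{A direct image on a sphere bundle}\label{s22}

Let $H=SO(k)$ act on $\Sigma=S^k$, fixing a pole $o$. Choose an invariant
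metric $g^\Sigma$ which is flat near $o$, with Euclidean coordinate $z$
there. Let $\mS^*_\pm$ be the dual half-spin representations.

Put $\zeta_-=\Sigma\times\mS^*_-$. Define $\zeta_+$ by gluing the trivial
bundle $\mS_+^*$ near $o$ to $\zeta_-|_{\Sigma\setminus o}$ by means of
$\hat c(z)/|z|$. Away from $o$, the identification $\zeta_+=\zeta_-$ gives
an odd involution $w$ of $\zeta=\zeta_+\oplus\zeta_-$. Set $\mV_\Sigma=fw$,
where $f$ is an invariant function, positive away from $o$ and equal to
$|z|$ near $o$. Give $\zeta_\pm$ invariant unitary connections which are
trivial near $o$. The action of $\mathrm{Spin}(k)$ on
\[
E=\mS(T\Sigma)\hot\zeta
\]
descends to $H$. Near $o$ we have $E=\Lambda(\C^k)$ and
$\mV_\Sigma=\hat c(z)$. Let $D^\Sigma$ be the Dirac operator of $E$, and let
$\tau$ be the total grading of $E$. If $k=0$, we take $\Sigma=\{o\}$ and
$E=\C$ instead.

Let $\mP\to W$ be the oriented orthonormal frame bundle of $N$, with the
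connection $\nabla^N$. For $\var>0$ put
\[
M=\mP\times_H\Sigma,\qquad\mE_M=\mE_Y\hot(\mP\times_HE),\qquad
\mV_M=\var\mV_\Sigma .
\]
The pole embeds $W$ in $M$. We use the connection to lift $TW$ to $M$. The
lift of $T^HW$ is our horizontal bundle, and the fibres $X_M$ of $M\to B$
get the metric $g^{TY}\oplus\var^2g^\Sigma$. The normal coordinate is then
$Z=\var z$.

The tensor $\Theta=\Theta_{M/W}$ is the curvature of $\mP$, acting by
Killing fields on $\Sigma$. It vanishes along $W$, because $H$ fixes $o$.
The fibres of $M\to W$ are totally geodesic. By the Koszul formula,
$\nabla^{TX_M}=\nabla^{TY}\oplus\nabla^{T\Sigma}+S$, where up to
antisymmetry the only nonzero components of $S$ are
\begin{equation}\label{e23}
\la S(U)e,v\ra=-\tfrac12\la\Theta(U,e),v\ra,\qquad
\la S(v)e,e'\ra=\tfrac12\la\Theta(e,e'),v\ra
\end{equation}
for $U\in TW$, $e,e'\in TY$ and $v\in T\Sigma$. We give $\mE_M$ the tensor
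product connection plus the spin lift of $S$. This defines a geometric
family $\mF_{M,\var}$, whose twisting connection does not depend on $\var$.
Since $S=0$ along $W$, it satisfies (A1) and (A2).

Let $\bB^H$ be the Bismut superconnection of $\mF_Y$ twisted by the bundle
with connection $\mP\times_HC^\infty(\Sigma,E)$. It supercommutes with every
$H$-invariant operator on $C^\infty(\Sigma,E)$.

\begin{lemma}\label{split}
The Bismut superconnection of $\mF_{M,\var}$ is
\begin{equation}\label{e24}
\bB^M=\bB^H+\var^{-1}D^\Sigma+\var\mK,\qquad
\mK=-\tfrac18m^\alpha m^\beta c(\Theta(f_\alpha,f_\beta)),
\end{equation}
where the Clifford multiplication on $T\Sigma$ is that of $g^\Sigma$.
\end{lemma}

\begin{proof}
By scaling $g^\Sigma$ we may take $\var=1$. The spin lift of $S$ is
$-\frac14c(e_i)c(\Theta(U,e_i))$ in the direction $U$, and
$\frac18\la\Theta(e_i,e_j),v\ra c(e_i)c(e_j)$ in the direction $v$. So it
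adds $(-\frac14+\frac18)c(e_i)c(e_j)c(\Theta(e_i,e_j))$ to the first term of
\eqref{e11}, and $-\frac14f^pc(e_i)c(\Theta(f_p,e_i))$ to the second. The
mean curvature term is pulled back from $W$. Finally,
$\Theta_{M/B}=\Theta_{W/B}+\Theta$ adds $-\frac18f^pf^qc(\Theta(f_p,f_q))$
to the third term. These contributions sum to $\mK$.
\end{proof}

\subsection{The Bismut--Zhang current}\label{s23}

Return to general data satisfying (A1) and (A2). On $[0,\infty)\times V^g$
consider the closed form
\[
\alpha=\ch_g\big(\mE_X/\mS,\ \nabla^{\mE_X}+dt\wedge\partial_t+t\mV\big)
=\alpha_t-dt\wedge\gamma_t .
\]
Locally it is a constant multiple of $\psi\Tr_s[g\,e^{-F}]$, where $F$ is
the curvature of this superconnection on $\xi$. The forms $\gamma_t$ have
odd degree, and $\partial_t\alpha_t=-d\gamma_t$. The current of
\cite{BZ93,Liu19}, with their variable $T$ written as $t^2$, is
\[
\gamma^X_g(\mF_Y,\mF_X)=\int_0^\infty\gamma_t\,dt .
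\]

\begin{lemma}\label{current}
Let $\omega$ be a smooth form on $V^g$. The integral
$\int_0^\infty(\int_{X^g}\omega\,\gamma_t)\,dt$ converges in $C^\infty(B)$
and depends continuously on $\omega$. The limit
$\lim_{t\to\infty}\int_{X^g}\omega\,\alpha_t$ exists in $C^\infty(B)$. It
depends only on $\mF_Y$, on $N$ with its metric and connection, and on the
pull-back of $\omega$ to $W^g$.
\end{lemma}

\begin{proof}
Away from $W^g$, the form $\alpha$ and its derivatives are $O(e^{-ct^2})$.
So we may suppose that $\omega$ is supported in the tube. Put $h=1/t\leq1$
and pull back by $Z\mapsto hZ$, which does not change fibre integrals. By
\eqref{e22}, $h^{-1}\mV^0(y,hZ)$ is smooth up to $h=0$, where it equals
$\hat c(Z)$. Hence, in the splitting \eqref{e21},
\[
F=\begin{pmatrix}F_{00}&h^{-1}F_{01}\\h^{-1}F_{10}&h^{-2}F_{11}\end{pmatrix},
\]
where the $F_{ij}$ are smooth up to $h=0$ and their derivatives grow at most
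polynomially in $Z$. With $\Lambda_h=\diag(1,h)$ we have
\begin{equation}\label{e25}
(\lambda-F)^{-1}=\Lambda_h\big(\lambda\Lambda_h^2-(F_{ij})\big)^{-1}\Lambda_h .
\end{equation}
The degree zero part of $(F_{ij})$ is block diagonal and at least
$2c\diag(|Z|^2,1)$ for some $c>0$. Also $h|Z|\leq1$. On the contour
$\mathrm{Re}\,\lambda=c|Z|^2-1+|\mathrm{Im}\,\lambda|$, the degree zero part
of the middle factor in \eqref{e25} is therefore uniformly bounded. Forms of
positive degree are nilpotent, so \eqref{e25} and its derivatives are
polynomially bounded in $(\lambda,Z)$. By Cauchy's formula, $e^{-F}$ is
smooth up to $h=0$, with Gaussian decay in $Z$.

Thus $\int_{X^g}\omega\,\alpha$ extends to a smooth form on
$[0,1]_h\times B$, depending continuously on $\omega$. This proves the
convergence statements. On restriction to $h=0$,
\[
F_{00}=(\nabla^0+\hat c(Z))^2+\Xi^2,\quad F_{01}=\Xi\mV^1,\quad
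F_{10}=\mV^1\Xi,\quad F_{11}=(\mV^1)^2 .
\]
So $F_{00}-F_{01}F_{11}^{-1}F_{10}=(\nabla^0+\hat c(Z))^2$, and \eqref{e25}
shows that $e^{-F}$ restricts to $\exp(-(\nabla^0+\hat c(Z))^2)\oplus0$. By
(A2), this depends only on $\mF_Y$ and $N$.
\end{proof}

\subsection{Main result}\label{s24}

Let $\rho(|Z|)$ be a cut-off function supported in the tube and equal to $1$
near $W$. Identify the $L^2$ spaces of the tube in $X$ and in $N$ by the
square root of the ratio of the volume forms. Define
\[
J_T:L^2(Y,\mE_Y)\to L^2(X,\mE_X),\qquad
J_T\varphi=\nu_T\,\rho(|Z|)\,e^{-T|Z|^2/2}\;1\otimes\varphi,
\]
where $1\in\Lambda^0(N^*_\C)$ and the constant $\nu_T>0$ makes $J_T$ an
isometry. As in \cite{Liu19}, put
\[
\mA_{T,Y}=J_T\mA_YJ_T^* .
\]
We abbreviate $D=D(\mF_X)$, $D_Y=D(\mF_Y)$ and $D_T=D+T\mV$.

\begin{lemma}\label{conc}
Fix $C_0>0$. Uniformly over $B$ and over all $\phi$ with $\|\phi\|=1$ and
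$\|D_T\phi\|\leq C_0$, we have, as $T\to\infty$,
\[
\|r\phi\|+\|\phi-J_TJ_T^*\phi\|+\|J_T^*D_T\phi-D_YJ_T^*\phi\|=O(T^{-1/4}).
\]
\end{lemma}

\begin{proof}
We have $D_T^2=D^2+T[D,\mV]+T^2\mV^2$, and $[D,\mV]$ has order zero. The
Lichnerowicz formula gives $\|\nabla\phi\|^2+T^2\|\mV\phi\|^2=O(T)$. Write
$\phi=\phi^0+\phi^1$ on the tube, following \eqref{e21}. By \eqref{e22},
\begin{equation}\label{e26}
\|\nabla\phi\|=O(T^{1/2}),\qquad\|r\phi\|+\|\phi^1\|=O(T^{-1/2}).
\end{equation}

On the total space of $N$, let $D^H$ be the horizontal lift of $D_Y$, and
let $D^N=d+d^*$ along the fibres. Take a frame of $TY\oplus N$ and transport
it along normal geodesics. By (A1) and the Jacobi equation, the result
differs by $O(r^2)$ from the corresponding frame of horizontal and vertical
lifts. In particular, the ratio of the volume forms is $1+O(r^2)$. Also,
$\nabla^0$ differs by $O(r)$ from the pull-back of its restriction to $Y$.
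So the block of $D_T$ on $\mE^0$ is
\begin{equation}\label{e27}
D^H+D_T^N+\mR+T\mV_2,\qquad D^N_T=D^N+T\hat c(Z),
\end{equation}
where $|\mR\phi|\leq C(r^2|\nabla\phi|+r|\phi|)$. The operators $D^H$ and
$D_T^N$ anticommute. On each fibre of $N$, the harmonic oscillator
$(D_T^N)^2$ has kernel spanned by $e^{-T|Z|^2/2}\,1$, and it is at least
$2T$ on the orthogonal complement.

Put $\phi'=\rho(T^{1/4}|Z|)\phi^0$. By \eqref{e26}, we have
$\|\phi-\phi'\|=O(T^{-1/4})$ and $\|\mR\phi'\|=O(1)$, while
$T\mV_2\phi'$ and the $\mE^0$ component of $D_T\phi'$ have norm
$O(T^{1/4})$. Hence
\[
\|D^N_T\phi'\|\leq\|(D^H+D_T^N)\phi'\|=O(T^{1/4}).
\]
So $\phi'$ is within $O(T^{-1/4})$ of $\ker D_T^N$, and therefore of the
image of $J_T$. This bounds the second term.

For the third term, note that $D^HJ_T=J_TD_Y$, that $D_T^NJ_T$ is
exponentially small, and that $\|r^jJ_T\|=O(T^{-j/2})$. The last bound and
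\eqref{e26} give $\|J_T^*\mR\phi^0\|=O(T^{-1/2})$. Therefore
\[
J_T^*D_T\phi-D_YJ_T^*\phi
=J_T^*\big(c(\Xi)\phi^1+T\mV_2\phi^0\big)+O(T^{-1/2}).
\]
The term with $\phi^1$ is $O(T^{-1/2})$. The operator $TJ_T^*\mV_2$ is
uniformly bounded. It vanishes on the image of $J_T$, because $\mV_2$
reverses the parity of $\Lambda(N^*_\C)$. So $TJ_T^*\mV_2\phi^0$ is
$O(\|\phi-J_TJ_T^*\phi\|)$.
\end{proof}

\begin{prop}\label{gap}
Let $R_T$ be self-adjoint operators with
$\|R_T\phi\|\leq C\|r\phi\|+o(1)\|\phi\|$ as $T\to\infty$, uniformly over
$B$. Then $D_T+\mA_{T,Y}+sR_T$ is invertible for all $s\in[0,1]$ when $T$ is
large. In particular, there is $T_0>2$ such that $T\mV+\mA_{T,Y}$ is a
perturbation operator for all $T\geq T_0$.
\end{prop}

\begin{proof}
The operator is self-adjoint with compact resolvent. Let $\phi$ be a unit
vector in its kernel. Then $\|D_T\phi\|$ is bounded, so Lemma \ref{conc}
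applies. It gives $\|J_T^*\phi\|=1-o(1)$ and $\|R_T\phi\|=o(1)$. Applying
$J_T^*$ to the equation for $\phi$, we get
$\|(D_Y+\mA_Y)J_T^*\phi\|=o(1)$. For large $T$ this contradicts the
invertibility of $D_Y+\mA_Y$.
\end{proof}

By Proposition \ref{gap} and Lemma \ref{variation}, the class of
$\tilde\eta_g(\mF_X,T\mV+\mA_{T,Y})$ does not depend on $T\geq T_0$. Other
choices of $\rho$, or of the identifications on the tube extending those
along $W$, change $J_T$ by $o(1)$ in norm. For large $T$ they give the same
class.

\begin{thm}\label{main2}
Assume \textup{(A1)} and \textup{(A2)}. For $T\geq T_0$, the form
\[
\Delta(\mF_X)=\tilde\eta_g(\mF_X,T\mV+\mA_{T,Y})-\tilde\eta_g(\mF_Y,\mA_Y)
-\int_{X^g}\Ah(TX,\nabla^{TX})\,\gamma_g^X(\mF_Y,\mF_X)
\]
is exact.
\end{thm}

Theorem \ref{main} follows by applying Theorem \ref{anomaly} to the
perturbation operators $\mA_X$ and $T\mV+\mA_{T,Y}$.

\section{Proof of Theorem \ref{main2}}\label{s3}

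In Section \ref{s31} we show that
$\Delta(\mF_X)\equiv\Delta(\mF_{M,\var})$ for every $\var$. In Section
\ref{s32} we show that the integral of $\Delta(\mF_{M,\var})$ over any cycle
tends to $0$ with $\var$.

\subsection{Reduction to the sphere bundle}\label{s31}

By a \emph{deformation} we mean data over $B\times[0,1]$ which satisfy (A1)
and (A2), and for which $\mF_Y$, $\mA_Y$ and $N$, with its metric and
connection, are pulled back from $B$.

\begin{lemma}\label{deform}
The class of $\Delta$ is the same at the two ends of a deformation. If
$W=\emptyset$, then $\Delta\equiv0$.
\end{lemma}

\begin{proof}
Form $\Delta$ over $B\times[0,1]$. Theorem \ref{local} and the relation
$\partial_t\alpha_t=-d\gamma_t$ give
\[
d\Delta=\lim_{t\to\infty}\int_{X^g}\Ah(TX,\nabla^{TX})\,\alpha_t
-\int_{Y^g}\Ah(TY,\nabla^{TY})\ch_g(\mE_Y/\mS,\nabla^{\mE_Y}).
\]
By (A1) and Lemma \ref{current}, this form is pulled back from $B$. Its
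integral over $[0,1]$ therefore vanishes, and the first claim follows from
Stokes' formula.

Let $W=\emptyset$. Deform $\mV$ to the involution $w=\mV|\mV|^{-1}$, and
then deform $\nabla^{\mE_X}$ to
$\frac12(\nabla^{\mE_X}+w\nabla^{\mE_X}w)$. Now $w$ is parallel, so
$[\bB,w]=0$. Apply Lemma \ref{cancel} with $Q_u=u\chi(u)Tw$ and the
involution $\kappa$. The resulting heat operator commutes with the odd
invertible operator $w$, so the eta integrand vanishes. Also $\gamma_t=0$,
since it is a multiple of $\Tr_s[g\,w\,e^{-R^\xi-t^2}]$ and $w$ exchanges
$\xi_+$ and $\xi_-$.
\end{proof}

Fix $\var>0$, and identify small tubes around $W$ in $V$ and in $M$ through
$N$.

\begin{lemma}\label{normal}
After a deformation, the following holds on some tube. The horizontal
bundles and fibre metrics of $V$ and $M$ agree, and
$\mE_X=\mE_M\oplus\mE^1$ as graded Clifford modules with connection and
potential.
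\end{lemma}

\begin{proof}
The two fibre metrics agree at the points of $W$, and so do the two
projections onto $TX$. Interpolate linearly between them near $W$, using a
cut-off function and a parameter $s\in[0,1]$. Together with a metric on $B$,
they determine a metric on $V$. At the points of $W$ this metric is
independent of $s$, and its first derivatives are affine in $s$. Hence
$\nabla^{TX}|_W$ is affine in $s$. It is the same at both ends, so it is
constant. Since $\nabla^{TX}_{\partial_s}=\partial_s$ along $W$, condition
(A1) holds over $B\times[0,1]$.

Transport the Clifford action by the positive isometry between the old and
the new metric. Correct $\nabla^{\mE_X}$ by the spin lift of the resulting
change in $\nabla^{TX}$, and keep $\mV$. Nothing changes over $W$, so (A2)
holds as well.

Now $\mE^0$ and $\mE_M$ are modules over the same Clifford bundle on a
smaller tube. Radial parallel transport extends their identification over
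$W$ to this tube. The connections $\nabla^0$ and $\nabla^{\mE_M}$ have the
same restriction to $W$, and $\mV^0-\mV_M=O(r^2)$. Interpolate linearly from
$\nabla^{\mE_X}$ to $\nabla^{\mE_M}\oplus\nabla^1$, and from $\mV$ to
$\mV_M\oplus\mV^1$. If the cut-off is supported where
$|\mV^0-\mV_M|\leq r/2$, then (A2) is preserved.
\end{proof}

\begin{prop}\label{excision}
For every $\var>0$ we have $\Delta(\mF_X)\equiv\Delta(\mF_{M,\var})$.
\end{prop}

\begin{proof}
By Lemma \ref{deform}, we may assume that the conclusion of Lemma
\ref{normal} holds on a tube $\{r<4r_0\}$. Take $\rho$ supported in
$\{r<r_0\}$.

Repeat the construction of Section \ref{s22} with $\zeta_-\oplus\zeta_-$ in
place of $\zeta$. The two bundles agree away from $o$. Change the connection
inside $\{r<r_0\}$ so that it extends over $o$, and change $f$ there so that
it is smooth and positive. We obtain a module $\mE_M^\flat$ with an
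invertible potential, which agrees with $\mE_M$ outside $\{r<r_0\}$. (If
$k=0$, take $\mE^\flat_M=0$.) Let $\mE_X^\flat$ be obtained from $\mE_X$ by
replacing the summand $\mE_M$ with $\mE_M^\flat$ on the tube. Its potential
is also invertible.

We compare two families on $V\sqcup M$:
\[
\mF'\text{ with the module }\mE_X\sqcup\mE_M^\flat,\qquad
\mF''\text{ with the module }\mE_X^\flat\sqcup\mE_M .
\]
By Lemma \ref{deform}, $\Delta(\mF')\equiv\Delta(\mF_X)$ and
$\Delta(\mF'')\equiv\Delta(\mF_{M,\var})$. The current terms of $\mF'$ and
$\mF''$ are equal, because they are integrals of the same local pieces. It
remains to compare the eta forms.

Each of $V$ and $M$ contains a copy of the neck $\{r_0<r<4r_0\}$. Apart from
the summand $\mE^1$, a section over the two necks is a section of
$\mE_M\otimes\C^2$ over one neck. Let
$I=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ act on
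$\C^2$, and put $I=0$ on $\mE^1$. Choose a smooth function $\theta(r)$ equal
to $\pi/2$ for $r\leq2r_0$ and to $0$ for $r\geq3r_0$. Extend $e^{\theta I}$
by the identity outside the tubes, and by
\[
(\phi^0+\phi^1,\phi^\flat)\mapsto(-\phi^\flat+\phi^1,\phi^0)
\]
on the inner tubes. This is an even invariant unitary from the sections of
$\mF'$ to those of $\mF''$. It intertwines the potentials and the operators
$\mA_{T,Y}$. Since $\theta$ is constant in horizontal directions, it pulls
the Bismut superconnection $\bB''$ back to $\bB'+q$, where $q=c(d\theta)I$.

The operator $q$ is bounded, self-adjoint and supported away from $W$. By
Proposition \ref{gap}, for large $T$ we can apply Lemma \ref{variation} to
\[
\bA_{s,u}=\bB'_u+usq+u\chi(u)(T\mV+\mA_{T,Y}).
\]
It is thus enough to prove, uniformly in $s$, that
\begin{equation}\label{e31}
\wtr[g\,e^{-tL}q]=O(t^\infty)\quad\text{as }t\to0,\qquad L=(\bB'+sq)^2 .
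\end{equation}

On the neck, $L$ agrees with the operator
$L'=e^{-s\theta I}\big((\bB^M)^2\otimes1\big)e^{s\theta I}$, which acts on
$\mE_M\otimes\C^2$ over all of $M$. For $L'$ the trace in \eqref{e31} is
zero, since $\tr I=0$. Let $\rho_1(r)$ be supported in the neck and equal to
$1$ near the support of $d\theta$. Duhamel's formula gives
\[
\rho_1e^{-tL'}q-e^{-tL}q
=\int_0^te^{-(t-t')L}\,[L',\rho_1]\,e^{-t'L'}q\,dt'.
\]
The supports of $[L',\rho_1]$ and $q$ are disjoint, so the right side is
$O(t^\infty)$ in trace norm. This proves \eqref{e31}.
\end{proof}

\subsection{The case of the sphere bundle}\label{s32}

Fix $\var$ for the moment, and put
$D_T^\Sigma=\var^{-1}D^\Sigma+T\var\mV_\Sigma$. Apply Lemma \ref{conc} to
the embedding $\{o\}\subset\Sigma$, with $\rho$ supported in the flat disc.
For large $T$ it shows that $J_T^*$, which takes values in $\C$, is
injective on the spectral subspace of $D_T^\Sigma$ for $[-1,1]$. This
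subspace is nonzero, because $\|D_T^\Sigma J_T1\|\to0$. It is therefore an
even line on which $H$ acts trivially. Since $D_T^\Sigma$ is odd, this line
is its kernel. By the same lemma, the orthogonal projection $\Pi$ onto the
kernel satisfies $\|\Pi-J_TJ_T^*\|\to0$.

The kernel gives a copy of $L^2(Y,\mE_Y)$ inside $L^2(X_M,\mE_M)$. Let
$\mA_Y\otimes\Pi$ act as $\mA_Y$ on this copy and as zero on its orthogonal
complement. Then $\|\mA_Y\otimes\Pi-\mA_{T,Y}\|\to0$ as $T\to\infty$. Define
\begin{align*}
\bA_{1,u}&=\bB_u^M+u\chi(u)(T\mV_M+\mA_{T,Y}),\\
\bA_{0,u}&=\bB^H_u+u\chi(u)\,\mA_Y\otimes\Pi+Q_u,\qquad
Q_u=u\big(\var^{-1}D^\Sigma+\chi(2u)T\mV_M\big).
\end{align*}
The first path defines the eta form of $\mF_{M,\var}$. In the second we have
removed $\mK$, and the potential is switched on before $\mA_Y$.

\begin{lemma}\label{exact}
Let $\bB^Y$ be the Bismut superconnection of $\mF_Y$. For large $T$ and all
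$u>0$,
\[
\beta(\bA_{0,u})=\beta\big(\bB^Y_u+u\chi(u)\mA_Y\big).
\]
\end{lemma}

\begin{proof}
Put $\bA'_u=\bA_{0,u}-Q_u$. For $u\leq1$ the term $\mA_Y\otimes\Pi$ is
absent, and for $u\geq1$ we have $Q_u=uD_T^\Sigma$. So $Q_u$ supercommutes
with $\bA_u'$ and with $\partial_u\bA'_u$. Apply Lemma \ref{cancel} with the
involution $\tau$. At fixed $u$, split the resulting trace over the
eigenspaces of $Q_u^2$ in $C^\infty(\Sigma,E)$. A nonzero eigenvalue
contributes nothing, because $Q_u$ is odd and invertible on its eigenspace.

For $u\geq1$ the kernel of $Q_u$ is the trivial even line, and the claim
follows. For $u\leq1$ the kernel contributes the integrand of $\mF_Y$
twisted by $\mP\times_H\ker Q_u$. The $H$-equivariant index of $Q_u$ does
not depend on $u$, so $(\ker Q_u)_+\cong(\ker Q_u)_-\oplus\C$. The
isomorphic summands cancel, and again only the trivial line remains.
\end{proof}

Let $\bA_{s,u}=(1-s)\bA_{0,u}+s\bA_{1,u}$. Since $\mK$ vanishes along $W$,
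Proposition \ref{gap} shows that Lemma \ref{variation} applies once $T$ is
large, depending on $\var$. For $u\leq1/2$,
\[
\bA_{s,u}=u\,\delta_u\big(\bB^H+\var^{-1}D^\Sigma+s\var\mK\big)\delta_u^{-1},
\]
which does not involve $T$. Put
$L_{\var,s}=(\var\bB^H+D^\Sigma+s\var^2\mK)^2$. By \eqref{e14}, there are
forms $b_j(\var,s)$ on $B$ such that, as $v\to0$,
\begin{equation}\label{e32}
\delta_\var\wtr\big[g\,\var^2\mK\exp(-v^2L_{\var,s})\big]
\sim\sum_jv^j\,b_j(\var,s).
\end{equation}

Take $a=\var v$ in \eqref{e16}. The trace on its right side is then
$v\delta_v$ applied to the left side of \eqref{e32}. Integrate over a smooth
$p$-cycle $\Gamma$ in $B$, and let $v\to0$ with $\var$ fixed. The left side
of \eqref{e16} converges, by Theorem \ref{local} and Lemma \ref{exact}. Its
limit must be the constant term in the expansion of the right side. So, for
a constant $c_p$,
\begin{equation}\label{e33}
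\int_\Gamma\Big(\tilde\eta_g(\mF_{M,\var},T\mV_M+\mA_{T,Y})
-\tilde\eta_g(\mF_Y,\mA_Y)\Big)
=c_p\int_0^1\!\!\int_\Gamma b_{p-1}(\var,s)\,ds .
\end{equation}

\begin{lemma}\label{parity}
For each $j$ we have $b_j(\var,s)=O(\var)$ as $\var\to0$, uniformly on
$[0,1]\times B$.
\end{lemma}

\begin{proof}
Since $[\bB^H,D^\Sigma]=0$,
\begin{equation}\label{e34}
L_{\var,s}=\var^2(\bB^H)^2+(D^\Sigma+s\var^2\mK)^2+s\var^3[\bB^H,\mK].
\end{equation}
The first two terms commute with $\tau$, while $\mK$ anticommutes with
$\tau$. Without the third term, the trace in \eqref{e32} would vanish. We
show that this term is $O(\var)$ after Getzler's rescaling along $Y$.

Fix $y\in W^g$, and take normal coordinates $x$ at $y$ on its fibre $Y$.
Trivialize $\mP$ and $(\Lambda(T^*B)\hot\mE_Y,\nabla')$ by radial parallel
transport. Write $\mE_{Y,y}=\mS\otimes\mu$. Our operators now act near
$\{0\}\times\Sigma$ in $T_yY\times\Sigma$, with coefficients in
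$\mC_y\otimes\End(\mu)\hot\End(E)$. The element $g$ acts linearly on $x$,
through a fixed element of $H$ on $(\Sigma,E)$, and by a constant $g_Y$ on
$\mE_{Y,y}$. By \cite[Lemma 6.10]{BGV}, the degree of $g_Y$ in $\mC_y$ is at
most the codimension $\ell$ of $Y^g$ in $Y$.

Let $\Phi_\var$ be the substitution
\[
x\mapsto\var x,\quad\partial_x\mapsto\var^{-1}\partial_x,\quad
f^p\mapsto\var^{-1}f^p\wedge,\quad
c(e_i)\mapsto\var^{-1}e^i\wedge{}-\var\,\iota_{e_i}.
\]
It combines a change of coordinates that commutes with $g$ and an algebra
homomorphism $\mC_y\to\End(\Lambda T_y^*W)$. Say that an operator has
\emph{weight at most $j$} if its image under $\var^j\Phi_\var$ has
coefficients smooth up to $\var=0$. A coefficient of degree at most $j$ in
$\mC_y$ has weight at most $j$. Differential operators along $\Sigma$ have
weight zero.

Let $\nabla'$ now include the twist by $\mP\times_HC^\infty(\Sigma,E)$. Its
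connection form vanishes at $x=0$ and has degree at most $2$ in $\mC_y$. So
$\nabla'_{e_i}$ has weight at most $1$. By \eqref{e13}, $(\bB^H)^2$ has
weight at most $2$; here the twisting curvature includes the curvature of
$\mP$, acting by first order operators along $\Sigma$. Clearly $\mK$ also
has weight at most $2$. By \eqref{e12},
\[
[\bB^H,\mK]=m^\alpha[\nabla'_{f_\alpha},\mK]+[c(e_i),\mK]\,\nabla'_{e_i}.
\]
The coefficient $[c(e_i),\mK]$ has degree at most $1$. The first term has
degree at most $3$. As $\nabla^W$ is torsion-free, its part of degree $3$ is
a multiple of the covariant exterior derivative of the two-form $c(\Theta)$.
This two-form is the image of the curvature of $\mP$ under an
$H$-equivariant linear map, so its derivative vanishes by the Bianchi
identity. Hence $[\bB^H,\mK]$ has weight at most $2$.

It follows from \eqref{e34} that $\Phi_\var L_{\var,s}$ is a family of
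generalized Laplacians, smooth up to $\var=0$. At $\var=0$ its metric is the
product metric on $T_yY\times\Sigma$, and it commutes with $\tau$. Likewise,
$\Phi_\var(\var^2\mK)$ is smooth up to $\var=0$ and anticommutes with
$\tau$. By the description of the coefficients in \eqref{e14},
\[
\hat a_j(\var)=a_j\big(\Phi_\var L_{\var,s},\Phi_\var(\var^2\mK)\big)
\big|_{x=0}
\]
is smooth up to $\var=0$, and $\hat a_j(0)$ anticommutes with $\tau$.

It remains to count powers of $\var$. Put
$a_j=a_j(L_{\var,s},\var^2\mK)|_{x=0}$ and $n=\dim Y$. Since $a_j$ is a
density and $\dim Y^g=n-\ell$, we have
$\hat a_j(\var)=\var^{n-\ell}\Phi_\var a_j$. Up to a constant, the pointwise
trace $\widetilde{\tr}$ takes the coefficient of $c(e_1)\cdots c(e_n)$ and
then the supertrace over $\mu\otimes E$. So
$\delta_\var\widetilde{\tr}=\var^n\,\lambda\circ\Phi_\var$ for a linear map
$\lambda$ which is independent of $\var$ and vanishes on elements that
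anticommute with $\tau$. Therefore
\[
\delta_\var\widetilde{\tr}[g\,a_j]
=\lambda\big((\var^\ell\Phi_\var g)\,\hat a_j(\var)\big).
\]
The factor $\var^\ell\Phi_\var g$ is smooth up to $\var=0$ and commutes with
$\tau$. So the right side is smooth in $\var$ and vanishes at $\var=0$. All
the data depend smoothly on $s$ and on the point of the compact set $M^g$.
Integration over $X_M^g$ proves the lemma.
\end{proof}

\begin{lemma}\label{curzero}
As $\var\to0$,
\[
\int_{X_M^g}\Ah(TX_M,\nabla^{TX_M})\,\gamma_g^{X_M}(\mF_Y,\mF_{M,\var})
\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
The current does not depend on $\var$, because scaling the potential only
reparametrizes $t$. By \eqref{e23}, the component of $S$ from $TY$ to
$T\Sigma$ is independent of $\var$, and the other components are
$O(\var^2)$. So $\nabla^{TX_M}$ converges to a block triangular connection,
and $\Ah(TX_M,\nabla^{TX_M})$ converges in $C^\infty$ to
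\[
\omega_0=\Ah(TY,\nabla^{TY})\,\Ah(T\Sigma,\nabla^{T\Sigma}).
\]
By Lemma \ref{current}, it suffices to show that
$\int_{\Sigma^g}\omega_0\gamma_t=0$ for every $t$.

Bigrade the forms on $M^g$ by the connection of $M^g\to W^g$. Horizontal
transport acts by elements of $H$, which preserve $\mV_\Sigma$ and the
connections on $T\Sigma$ and $\zeta$. So the curvatures have no component of
bidegree $(1,1)$, and $\nabla\mV_M$ is vertical. Thus $\omega_0\gamma_t$ has
even horizontal degree. Its total degree is odd, so its vertical degree is
odd. But $\Sigma^g$ has even dimension, since $k$ is even and $g$ preserves
the orientation of $N$. The integral therefore vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\Gamma$ be a smooth cycle in $B$. By Proposition \ref{excision},
\[
\int_\Gamma\Delta(\mF_X)=\int_\Gamma\Delta(\mF_{M,\var})
\qquad\text{for every }\var>0 .
\]
By \eqref{e33} and Lemmas \ref{parity} and \ref{curzero}, the right side
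tends to $0$ with $\var$. So $\Delta(\mF_X)$ has integral zero over every
cycle, and it is exact. This proves Theorem \ref{main2}, and with it Theorem
\ref{main}.
\end{proof}

\end{document}
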